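\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Fano Resonances and Exact Localization Laws\\ in Disordered Flat Band Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak disorder turns the compact localized states of a flat band into Fano scatterers. The resulting anomalous scaling of the localization length, $\xi\sim W^{-\gamma}$, is known from numerical work on a few lattices, and from leading-order calculations for lattices whose compact states do not overlap. We prove these laws, with exact prefactors, for all one-dimensional networks with real finite-range hoppings and one open channel that overlaps with the flat band. The number of bands and the size and overlap of the compact states are arbitrary. The exponent is $1$ at a band crossing, $1/2$ at a band edge, and $1$ or $4/3$ at a Dirac point, and we give the criterion that separates the last two values. All prefactors follow from one disorder-averaged self-energy. In particular, the exponent $4/3$ observed numerically in the Lieb ladder is exact.
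\end{abstract}

\section{Introduction}

In this paper we determine how far a wave penetrates into a weakly disordered network when its energy lies within a broadened flat band.

A flat band is spanned by compact localized states (CLS). Ramachandran, Danieli and Flach \cite{RDF} describe how disorder of strength $W$ converts the CLS into Fano resonances, and how this replaces the usual law $\xi\sim W^{-2}$ by laws with other exponents. Their analysis is carried out for the cross-stitch lattice and rests on numerical results and on an analogy with the Lloyd model. We replace the analogy by a theorem for general networks, which also gives the prefactors.

The rest of the introduction recalls Fano scattering and fixes the class of networks. Section~\ref{s:def} treats a finite cluster of defects. Section~\ref{s:dis} reviews earlier work on disorder, states the scaling laws and applies them to three lattices. Sections~\ref{s:se} and \ref{s:loc} contain the proof.

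\subsection{Fano resonances}

A level $E_F$, side-coupled to a chain with strength $V_F$, acts on a passing wave as the potential $V_F^2/(E-E_F)$ and reflects it completely at $E=E_F$ \cite{Fano,MFK}. For random $E_F$ this potential has Cauchy tails \cite{Flach14}. Lloyd showed that independent Cauchy potentials act, on average, as a constant imaginary potential \cite{Lloyd}.

In a general flat band network this picture does not apply directly. The CLS overlap, so the Fano levels are themselves eigenstates of a random problem without a small parameter. The effective potential is then nonlocal and correlated, and evanescent channels are present as well.

\subsection{Flat band networks}\label{s:net}

We consider unit cells $n\in\mathbb Z$ with $\nu$ sites each, and
\begin{equation}
(H\psi)_n=H_0\psi_n+H_1\psi_{n+1}+H_1^T\psi_{n-1}.
\end{equation}
The matrices are real, $H_0$ is symmetric, and the network is connected. There is a flat band, of any multiplicity, at energy zero. Longer hoppings are included by enlarging the cell.

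Site $j$ carries the energy $W\epsilon_j$. The $\epsilon_j$ are independent, have mean zero, and share a density $\rho$ of compact support and bounded variation, such as the uniform one. We work at energy $E=Wx$, where $x$ is fixed and $\rho$ is bounded away from zero near $x$. With $V_j=\epsilon_j-x$ the wave equation is
\begin{equation}
(H+WV)\psi=0. \label{wave}
\end{equation}
Brackets $\av{\cdot}$ denote the disorder average, and $\Lambda=\ln(1/W)$. The positive constants $c,C$ depend only on $H,\rho,x$ and may change from line to line. An interval $I$ is a set of $|I|$ consecutive cells.

\paragraph{Compact states.}
The finitely supported solutions of $H\psi=0$ form the kernel of a matrix over the Laurent polynomials in the shift. This ring is a principal ideal domain, so the kernel is a free direct summand. We choose a basis of minimal total length \cite{Forney}. Its longest member spans $U$ cells, and $U$ is the class of the network \cite{Flach14}. Let the columns of $F$ be all translates of the basis states. From now on CLS means such a column.

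The matrix $F$ has a left inverse of finite range. The amplitudes of the basis states in their first cells are linearly independent, since otherwise the longest state in a dependence could be shortened. The same holds for the last cells. Let $F_I$ consist of the rows in $I$ and the columns that meet $I$. If $I$ is long and $F_If=0$, the left inverse gives $f=0$ in the middle of $I$, and the two independence properties propagate this to both ends. Covering $I$ by intervals of a fixed length $r>2U$, we get
\begin{equation}
F_I^TF_I\ge c\qquad\text{for } |I|\ge r. \label{inj}
\end{equation}

\paragraph{The open channel.}
We assume that the remaining bands $E_m(k)$ have altogether two zeros in the Brillouin zone, counted with multiplicity. Their Bloch waves $\varphi$ at these zeros are orthogonal to all CLS, and we normalize them to one per cell. A wave is \emph{dark} if it vanishes on every site occupied by a CLS. We assume that not all of these waves are dark. The symmetry $k\to-k$ leaves four cases.
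\begin{itemize}
\item[(a)] \emph{Crossing}: simple zeros at $\pm k_0\ne0,\pi$, with slopes $\mp v$, $v>0$.
\item[(b)] \emph{Band edge}: one band $E(k)\simeq\mu(k-k_0)^2$, with $k_0=0$ or $\pi$.
\item[(c)] \emph{Dirac point}: two bands $\pm v(k-k_0)$, with $k_0=0$ or $\pi$ and real orthonormal waves $\varphi^1,\varphi^2$. Either no combination of them is dark, or $x\neq0$.
\item[(d)] \emph{Dark Dirac point}: the same bands, but $\varphi^2$ is dark and $x=0$.
\end{itemize}
In (b)--(d) the gauge $\psi_n\to(-1)^n\psi_n$ allows us to take $k_0=0$.

The Wronskian $[\chi,\psi]=\chi_n^TH_1\psi_{n+1}-\chi_{n+1}^TH_1^T\psi_n$ is independent of $n$ wherever both functions solve (\ref{wave}). A Bloch wave has velocity $-2[\re\varphi,\im\varphi]$. We define a pair $\Phi$ of real clean solutions and a scale $\theta$ by
\begin{equation}
\begin{array}{lll}
\text{(a)}&\Phi=\sqrt{2/v}\,(\re\varphi,\ \im\varphi),&\theta=W,\\
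\text{(b)}&\Phi=(W^{-1/4}\varphi,\ iW^{1/4}\mu^{-1}\partial_k\varphi),&\theta=W^{1/2},\\
\text{(c)}&\Phi=v^{-1/2}(\varphi^1,\ \varphi^2),&\theta=W,\\
\text{(d)}&\Phi=v^{-1/2}(W^{1/6}\varphi^1,\ W^{-1/6}\varphi^2),\quad&\theta=W^{4/3}.
\end{array}
\end{equation}
In (b) we use the gauge $\varphi(-k)=\overline{\varphi(k)}$. With a suitable sign of $\varphi^2$ we have in all cases $[\Phi\alpha,\Phi\beta]=\alpha^TJ\beta$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\paragraph{The clean Green function.}
The operator $\tilde H=H+FF^T$ lifts the flat band to strictly positive energies and leaves the other bands unchanged. Its polynomially bounded zero modes are therefore the $\Phi\alpha$. The projector $P=F(F^TF)^{-1}F^T$ decays exponentially, and splits every polynomially bounded solution of $H\psi=0$ as $\Phi\alpha+Ff$.

Let $g$ be the mean of the Fourier integrals of $\tilde H(k)^{-1}$ taken just above and just below the real axis. The two integrals are real and are transposes of each other. Each decays exponentially in one direction, and their difference is an antisymmetric bilinear expression in $\Phi$. Hence $g$ is real symmetric and
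\begin{equation}
g(n,m)=g_0(n-m)-\tfrac12\sgn(n-m)\,\Phi_nJ\Phi_m^T, \label{g}
\end{equation}
where $g_0$ decays exponentially and $\|\Phi_nJ\Phi_m^T\|\le C(1+|n-m|)$. If $u$ has finite support and $F^Tu=0$, then $F^Tgu=0$ and so $Hgu=u$. The coefficient $-J=J^{-1}$ in (\ref{g}) follows by taking $u=H(1_{n>0}\Phi\beta)$, for which $\Phi^Tu=J\beta$, and comparing the asymptotics at $\pm\infty$.

\section{Local Defects}\label{s:def}

\subsection{Transfer matrix}

We keep the potential on one interval $I$ only, and put $u=V\psi$ there. For polynomially bounded $\psi$, the equation $H\psi=-Wu$ is equivalent to
\begin{equation}
F^Tu=0,\qquad\psi=\Phi\beta-Wgu+Ff. \label{LS}
\end{equation}
Let the columns of $Q$ be an orthonormal basis of the vectors supported in $I$ and orthogonal to all CLS. Eliminating $f$ gives $u=\Sigma^W_I\Phi\beta$ with
\begin{equation}
\Sigma_I^W=Q\,[Q^T(V^{-1}+Wg)Q]^{-1}Q^T .
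\end{equation}
All inverses of random matrices that we use exist almost surely, their determinants being nonzero rational functions of $V$. For $\Sigma_I=\Sigma_I^0$ we have
\begin{equation}
\Sigma_I=V-VF_IK_I^{-1}F_I^TV,\quad K_I=F_I^TVF_I,\quad
\Sigma^W_I=\Sigma_I-W\Sigma^W_Ig\Sigma_I. \label{Sig}
\end{equation}
The eigenstates of $K_I$ play the part of the Fano levels. A dark wave obeys $\Sigma_I\varphi=V\varphi$.

By (\ref{g}), the amplitudes of $\psi$ at $\pm\infty$ are $(1\pm\frac12JR_I)\beta$, where $R_I=W\Phi^T\Sigma_I^W\Phi$ is a symmetric $2\times2$ matrix. Since $(JR)^2=-\det R$, the transfer matrix from left to right is
\begin{equation}
M_I=\frac{N(R_I)}{1+\frac14\det R_I}\in SL_2(\mathbb R),\qquad N(R)=1-\tfrac14\det R+JR. \label{M}
\end{equation}
This is exact for any class $U$. In case (a), a divergence of $M_I$ is a Fano resonance with total reflection. We write $\psi_I[\alpha]$ for the solution with left amplitude $\alpha$ in which $f$ involves only CLS that meet $I$.

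\subsection{Resonance statistics}

Let $W|I|^2$ be small, with $W=0$ allowed. We also use complex potentials $V+iy$, $0<y\le1$, for which $\im\Sigma^W_I\ge0$. Let $s_1\ge s_2$ be the two largest singular values of $\Sigma_I^W(V)$. We claim that
\begin{gather}
\|\Sigma_I^W(V+iy)\|\le C/y,\qquad
\Prob\big(\|\Sigma_I^W(V+iy)\|>t\,\big|\,V_j\big)\le C|I|/t, \label{Weg}\\
\Prob(s_1>t_1,\ s_2>t_2)\le C|I|^2/(t_1t_2),\qquad t_1\ge t_2. \label{Min}
\end{gather}
The second bound holds for every site $j$ and every value of $V_j$. Without the conditioning it also holds at $y=0$.

These are versions of the Wegner and Minami estimates \cite{Wegner,Minami,CGK}. To derive them we write
\[
\Sigma^W_I=V-V(V+X)^{-1}V,\qquad X=Q(WQ^TgQ)^{-1}Q^T .
\]
If the bracket in $X$ is singular, we add a small constant to it and let that constant tend to zero at the end. The first bound is now immediate, and $\|(V+iy+X)^{-1}\|\le\|(V+X)^{-1}\|$.

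Let $e_j$ be the unit vector at site $j$. Sites with $Q^Te_j=0$ drop out of $\Sigma^W_I$, and we delete them. The length $|Q^Te_j|$ can only grow with $I$, so by translation invariance its nonzero values are bounded below. A normalized eigenvector $\chi$ of $V+X$ with eigenvalue in $[-1,1]$ obeys $|Q^T\chi|\le CW|I|^2$. It therefore has weight at least $c$ away from any given site $j$.

Let $\Pi_t$ project on the eigenvalues in $[-1/t,1/t]$, $t\geq1$. We have shown that $\operatorname{tr}\Pi_t\le C\sum_{j'\ne j}\Pi_t(j',j')$. Spectral averaging, $\int\Pi_t(j',j')\,dV_{j'}\le2/t$ \cite{CGK}, then gives (\ref{Weg}). If $\operatorname{tr}\Pi_{t_2}\ge2$, interlacing shows that after deletion of any site $j$ the number $n_j$ of eigenvalues in $[-1/t_2,1/t_2]$ is at least one. The probability that also $\operatorname{tr}\Pi_{t_1}\ge1$ is thus at most $\sum_j\av{\Pi_{t_1}(j,j)\,n_j}$. Since $n_j$ does not depend on $V_j$, spectral averaging applied twice gives (\ref{Min}).

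The reason for conditioning in (\ref{Weg}) is the following. If $Y$ is holomorphic in the $V_j$, then $\partial_yY(V+iy)=i\sum_j\partial_jY$. Integration by parts against $\rho$ gives
\begin{equation}
\big|\partial_y\av{Y(V+iy)}\big|\le C\sum_j\sup_{V_j}\av{\,|Y(V+iy)|\ \big|\ V_j}. \label{shift}
\end{equation}
This inequality will take the place of Lloyd's exact Cauchy average.

\section{Disorder}\label{s:dis}

For the cross-stitch lattice, the exponents $\gamma=1$, $1/2$ and $0$ were reported for a flat band inside, at the edge of, and outside the dispersive band \cite{Flach14,RDF}. An exponent close to $4/3$ was found numerically for the diamond chain \cite{Leykam13} and for the Lieb ladder \cite{Leykam17}.

The closest earlier work is that of Luck \cite{Luck}. He derived the scaling functions of the pyrochlore ladder ($\gamma=1/2$) and of the diamond chain ($\gamma=4/3$ and $1$), by a leading-order analysis of explicit $2\times2$ transfer matrices. Both lattices have $U=1$. For them the laws below are his, and we add the proof. The analytical results known to us for overlapping CLS concern flat bands that are separated from the dispersive ones by a gap \cite{Luck,Ge,Fung}.

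Let $G_N$ be the inverse of $H+WV$ restricted to the cells $1,\dots,N$. We define the localization length and the self-energy of a Bloch wave by
\begin{gather}
\frac1\xi=\lim_{N\to\infty}\frac{a(N)}N,\qquad a(N)=-\av{\ln\|G_N(1,N)\|},\label{xi}\\
\sigma=\lim_{|I|\to\infty}\ \lim_{y\downarrow0}\ \frac1{|I|}\av{\varphi^\dagger\,\Sigma_I(V+iy)\,\varphi}. \label{sigma}
\end{gather}
The self-energy depends on $x$ but not on $W$. At a Dirac point it is the $2\times2$ matrix formed with $\varphi^1$ and $\varphi^2$.

\medskip\noindent\textbf{Theorem.} \emph{Under the assumptions of Section~\ref{s:net} the limits (\ref{xi}) and (\ref{sigma}) exist, and $\im\sigma>0$ for every wave that is not dark. As $W\to0$,}
\begin{equation}
\frac1\xi=\big(1+O(W^c)\big)\times
\begin{cases}
W\,\im\sigma/v&\text{(a)},\\[2pt]
W^{1/2}\,\re\sqrt{\sigma/\mu}&\text{(b)},\\[2pt]
W\,\re\sqrt{-\det\sigma}\,/v&\text{(c)},\\[2pt]
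c_0\,(W/v)^{4/3}(D_0/2)^{1/3}\,\re(-i\sigma_{11})^{2/3}&\text{(d)}.
\end{cases} \label{main}
\end{equation}
\emph{All roots are principal and all four prefactors are strictly positive. Here $c_0=-\mathrm{Ai}'(0)/\mathrm{Ai}(0)\approx0.729$, and $D_0=\av{\epsilon^2}\sum_j|\varphi^2_j|^4$ with the sum over one cell. If instead no other band reaches zero energy, $\xi$ stays bounded.}
\medskip

We illustrate the result with $\epsilon_j$ uniform in $[-\frac12,\frac12]$. For a symmetric density, $\sigma$ is purely imaginary at $x=0$.

The \emph{cross-stitch lattice} has the dispersive band $-2\kappa-4\cos k$, measured from the flat band. With $\epsilon^\pm=(\epsilon^a\pm\epsilon^b)/2$, Eq.~(\ref{Sig}) gives
\[
\im\sigma=\pi\av{(\epsilon^-)^2\,\delta(\epsilon^+-x)}=\frac\pi6(1-2|x|)^3,\qquad|x|<\tfrac12 .
\]
Therefore
\begin{equation}
\frac1\xi\simeq\frac{\pi(1-2|x|)^3}{12\sqrt{4-\kappa^2}}\,W\quad(|\kappa|<2),\qquad
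\frac1\xi\simeq\sqrt{\frac{\pi W}{24}}\quad(|\kappa|=2,\ x=0).
\end{equation}

The \emph{diamond chain} without vertical bonds belongs to case (d) at $x=0$, with $v=\sqrt2$, $\sigma_{11}=i\pi/6$ and $D_0=1/12$. This gives $1/\xi\simeq c_0(\pi^2/3456)^{1/3}W^{4/3}$.

The \emph{Lieb ladder} has $U=2$ and the dispersive bands $\pm\sqrt{2+2\cos k}$ and $\pm\sqrt{4+2\cos k}$ \cite{Leykam17}. Its CLS occupy the four bond centres around a plaquette. Both waves at the Dirac point are odd under exchange of the legs. One lives on the bond centres of the legs. The other lives on the corner sites and is dark. Thus $v=1$, $D_0=1/24$, and at the flat band energy
\begin{equation}
\frac1\xi\simeq c_0\left(\frac{|\sigma_{11}|^2}{48}\right)^{1/3}W^{4/3},\qquad\sigma_{11}\neq0 .
\end{equation}
For $0<|x|<\frac12$ the ladder belongs to case (c), and $1/\xi\simeq W\re\sqrt{x\sigma_{11}}$.

\section{Self-Energy}\label{s:se}

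In this section $W=0$, and the potential is $V+iy$ with $0\le y\le y_0$ for some small fixed $y_0$.

\subsection{Localization of the Fano levels}

We combine fractional moments \cite{AM} with a barrier argument in the spirit of Simon and Spencer \cite{SS}. Here the barriers are the places where $V$ is small.

If $A$ is a matrix of bounded size with $\im A\ge0$, the real $t$ with $\|(A+t)^{-1}\|>s$ have measure at most $C/s$ \cite{AENSS}. Let $B\subset I$ be a union of one or two intervals of length $r$. The Schur complement of $K_I$ on the CLS that meet $B$ is $K_B$ plus a matrix with nonnegative imaginary part which does not depend on the potential in $B$. Shifting that potential by $t$ adds $tF_B^TF_B$. By (\ref{inj}), the average over $B$ alone therefore obeys
\begin{equation}
\av{|K_I^{-1}(a,b)|^{1/2}}_B\le C\qquad\text{if the CLS $a,b$ meet }B. \label{apr}
\end{equation}
The same holds for principal submatrices of $K_I$.

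For $|I|\ge r$, eliminate from $K_I$ all CLS contained in $I$. Let $t_I$ be the resulting coupling between the CLS that protrude on the left and those that protrude on the right. By (\ref{apr}), the average of $\|t_I\|^{1/2}$ over the first and last $r$ cells is at most $C$. If $I$ consists of consecutive intervals $I_1,B,I_2$ with $|B|=r$, eliminating the interiors of $I_1$ and $I_2$ first gives
\begin{equation}
t_I=-t_{I_1}\,b\;t_{I_2}, \label{fac}
\end{equation}
where the entries of the matrix $b$ obey (\ref{apr}). Hence $\tau(|I|)=\av{\|t_I\|^{1/2}}$ is bounded and satisfies
\begin{equation}
\tau(n+r+m)\le C_1\tau(n)\tau(m). \label{sub}
\end{equation}

In a long interval we mark $m$ slots $S$ of length $r$, at least $3r$ cells away from each other and from the ends. The matrix $t_S$ is homogeneous of degree one in the potential, and the density of $V_j$ is positive near zero. So for every $\varepsilon>0$ there is a $y_0>0$ such that $\|t_S\|\le\varepsilon$ for all $y\le y_0$, with some probability $q>0$. We condition on the potential in all slots. If one slot has $\|t_S\|\le\varepsilon$, we apply (\ref{fac}) on both sides of it. We then average over the two intervals $B$ in turn, and finally over the ends of the two outer pieces. If there is no such slot, we average over the ends of the whole interval. This gives
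\[
\tau\le C\varepsilon^{1/2}+C(1-q)^m .
\]
For suitable $\varepsilon$ and $m$ this is below $1/(2C_1)$. By (\ref{sub}), $\tau(n)\le Ce^{-cn}$.

Let $a,b$ be distant CLS, meeting intervals $B_a,B_b\subset I$ of length $r$. We eliminate the CLS contained in the interval $I'$ between $B_a$ and $B_b$. A left and a right block remain, coupled by $t_{I'}$. Thus $K_I^{-1}(a,b)$ is a product of three factors: entries of the inverse of the left block, $-t_{I'}$, and entries of $K_I^{-1}$ between CLS that meet $B_b$. Averaging over $B_b$, $B_a$ and $I'$, in this order, we obtain
\begin{equation}
\av{|K_I^{-1}(a,b)|^{1/2}}\le Ce^{-c\,\mathrm{dist}(a,b)}. \label{dec}
\end{equation}
For $I\subset I''$, the resolvent identity expresses $K_{I''}^{-1}(a,b)-K_I^{-1}(a,b)$ as a bounded combination of products $K_I^{-1}(a,a')K_{I''}^{-1}(b',b)$, with $a',b'$ at the ends where the intervals differ. The Schwarz inequality gives
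\begin{equation}
\av{|K_{I''}^{-1}(a,b)-K_I^{-1}(a,b)|^{1/4}}\le Ce^{-c\,\mathrm{dist}(a,\,I''\setminus I)}. \label{local}
\end{equation}

\subsection{Existence}

By (\ref{Weg}) and (\ref{shift}), $\|\partial_y\av{\Sigma_I(V+iy)}\|\le C|I|^2\ln(2/y)$. So the average has a limit $\bar\Sigma_I$ as $y\downarrow0$, and
\begin{equation}
\|\av{\Sigma_I(V+iy)}-\bar\Sigma_I\|\le C|I|^2\,y\ln(2/y). \label{ylim}
\end{equation}
Extend each $\Sigma_I$ by zero, and put
\[
\Delta_{[m,n]}=\Sigma_{[m,n]}-\Sigma_{[m+1,n]}-\Sigma_{[m,n-1]}+\Sigma_{[m+1,n-1]},
\]
so that $\Sigma_I=\sum_{I'\subset I}\Delta_{I'}$. Every site of $I'$ is far from at least one of its ends. By (\ref{dec}) and (\ref{local}), each entry of $\Delta_{I'}$ therefore has a moment of order $1/4$ below $Ce^{-c|I'|}$. The entry is also bounded by $C/y$, so its mean is at most $Cy^{-3/4}e^{-c|I'|}$. Choosing $y=e^{-c|I'|}$ in (\ref{ylim}) shows that the limit $\bar\Delta_{I'}$ is exponentially small in $|I'|$.

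Consequently $\bar\Sigma=\sum_{I'}\bar\Delta_{I'}$ is translation invariant and decays exponentially. The entries of $\bar\Sigma_I-\bar\Sigma$ inside $I$ have a bounded absolute sum. Hence
\begin{equation}
\varphi^\dagger\bar\Sigma_I\varphi=|I|\,\sigma+O(1), \label{ext}
\end{equation}
and matrix elements between different wave numbers are $O(1)$. This proves that (\ref{sigma}) exists, and represents it by an exponentially convergent series.

\subsection{Positivity}

Put $\Gamma=F_IK_I^{-1}F_I^T$ and $\tilde\varphi=\varphi-\Gamma(V+iy)\varphi$. Then
\[
\im\varphi^\dagger\Sigma_I\varphi=y\sum_j|\tilde\varphi_j|^2,\qquad-\im\Gamma_{jj}=y\,|\Gamma e_j|^2 .
\]
Let $j$ be a site occupied by a CLS. Since $V_j$ is a rank one perturbation of $K_I$, the quantities $V_j-1/\Gamma_{jj}$, $\tilde\varphi_j/\Gamma_{jj}$ and $\Gamma e_j/\Gamma_{jj}$ do not depend on $V_j$. So $y|\tilde\varphi_j|^2$ is a Lorentzian in $V_j$, of area $\pi|\tilde\varphi_j|^2/|\Gamma e_j|^2$, whose width vanishes with $y$.

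Let $\rho_0\geq0$ be a continuous function below the density of $V_j$, with $\rho_0(0)>0$. We apply Fatou's lemma first for $y\to0$ and then for $I\to\mathbb Z$. In the second limit $\Gamma e_j$ and $\tilde\varphi_j$ converge in probability, by (\ref{dec}) and (\ref{local}). We find, on the infinite lattice,
\begin{equation}
\im\sigma\ge\pi\av{\rho_0\big(V_j-1/\Gamma_{jj}\big)\,\frac{|\tilde\varphi_j|^2}{|\Gamma e_j|^2}}, \label{pos}
\end{equation}
where the integrand is read as zero if $\Gamma_{jj}=0$.

We have $\tilde\varphi=\varphi-Ff$ with $f$ almost surely polynomially bounded. If $\tilde\varphi$ vanished on all CLS sites, then $F^TFf=0$, so $f=0$ and $\varphi$ would be dark. For a wave that is not dark there is therefore a CLS $\chi$, with support $A$, and a site $j\in A$ such that $\tilde\varphi_j\neq0$ with positive probability.

Fix such a realization and change the potential to $V'$ on $A$. The restrictions to $A$ become
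\[
\Gamma'=[1+\Gamma(V'-V)]^{-1}\Gamma,\qquad\tilde\varphi'=[1+\Gamma(V'-V)]^{-1}\tilde\varphi .
\]
So $\tilde\varphi'_j$ is a nonzero rational function of $V'$, and vanishes only on a null set. If $V'$ equals a constant $t$, then $\Gamma'$ has the form $(t+\text{real symmetric})^{-1}$ on the range of $\Gamma$. The identity $\Gamma V\chi=\chi$ gives $t\Gamma'\chi=\chi$. As $t\to0$, $t\Gamma'$ thus tends to an orthogonal projector whose range contains $\chi$, and $V_j'-1/\Gamma'_{jj}\to0$. Hence the factor $\rho_0$ is positive on an open set of small $V'$. By Fubini's theorem the right side of (\ref{pos}) is positive.

\section{Localization Length}\label{s:loc}

We use three lengths, rounded so that $L/\ell$ is an integer:
\[
w=W^{-\delta},\qquad\ell=w^p,\qquad L=w^{1/4}/\theta .
\]
Powers of $\Lambda$ are absorbed in factors $w^C$ or $\ell^C$, whose exponents do not depend on $p$ or $\delta$. We fix $p$ in Section~\ref{s:chain}. We then take $\delta$ so small that $\ell^C\le W^{-1/16}$ for all such exponents.

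\subsection{Finite samples}

We first show that a single sample length is enough:
\begin{equation}
|a(N)-N/\xi|\le C\Lambda\qquad\text{for all }N. \label{fs}
\end{equation}
Two facts are needed. The entries of the Green function $G_A$ of any finite set of sites obey $\av{|G_A(j_1,j_2)|^{1/2}}\le CW^{-1/2}$ \cite{AM}. Also, since $V_j$ is bounded and has a bounded density, any two fixed vectors obey
\begin{equation}
\Prob\left(\Big|\ln\frac{|b_1V_j+b_2|}{|b_1|+|b_2|}\Big|>s\right)\le Ce^{-s}. \label{aff}
\end{equation}
Logarithmic estimates of this kind were applied to strips in \cite{BGV}.

The corner block of $G_{N+N'+1}$ is a product of the corner blocks of the two outer pieces, the middle diagonal block, and two hopping matrices. Hence $a(N+N'+1)\ge a(N)+a(N')-C\Lambda$.

For the converse, write $f\succeq f'$ if $\av{\ln^+|f'/f|}\le C\Lambda$. This relation is transitive and is preserved by boundedly many products and maxima. As a function of the potential at a third site $j$,
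\[
G_A(j_1,j_2)=G_{A\setminus j}(j_1,j_2)+\frac{b}{WV_j-z},\qquad b=\frac{G_A(j_1,j)\,G_A(j,j_2)}{G_A(j,j)^2}.
\]
Here $b$ and $z$ do not depend on $V_j$, and $\av{\ln(1+|z|)}\le C\Lambda$. Applying (\ref{aff}) to the numerator gives
\[
G_A(j_1,j_2)\succeq G_{A\setminus j}(j_1,j_2),\qquad G_A(j_1,j_2)\succeq G_A(j_1,j)\,G_A(j,j_2).
\]
By deleting the sites around a bond we get $G_A(j_1,j_2)\succeq1$ for neighbours, and hence for sites joined in $A$ by a path of bounded length. Let $j'$ be the translate of $j$ by $N$ cells, both well inside a long interval $A$. Deleting the sites next to these $N$ cells, and using connectedness at both ends, we obtain $G_A(j,j')\succeq\|G_N(1,N)\|$, up to a translation. We chain such steps across $A$. Together with the previous inequality this gives
\[
\frac{a(N)-C\Lambda}{N+1}\le\liminf_{N'\to\infty}\frac{a(N')}{N'}\le\limsup_{N'\to\infty}\frac{a(N')}{N'}\le\frac{a(N)+C\Lambda}N .
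\]
So the limit (\ref{xi}) exists, it is $O(\Lambda)$, and (\ref{fs}) holds.

\subsection{Closed channels}

A \emph{window} is an interval $O$ of $w$ cells. We divide it into eight parts, and call a part $O'$ nonresonant if
\[
|K_{O'}^{-1}(a,b)|\le W^{-1/2}e^{-2\lambda\,\mathrm{dist}(a,b)}\quad\text{for all }a,b .
\]
Here $\lambda>0$ is small compared with the decay rates in (\ref{dec}) and of $g_0$. By (\ref{dec}), each part fails with probability at most $CwW^{1/4}$. All eight fail with probability at most $w^CW^2$.

Let $w\le|I|\le\ell$, with the origin of $\Phi$ in or next to $I$. We call $I$ \emph{regular} if
\[
|\det R_I|\le1,\quad\|R_I\|\le W^{-1/8},\quad\|\Sigma^W_I\|\le W^{-2},\quad\min_{j\in I}|V_j|\ge W^2 .
\]
A regular window must in addition have a nonresonant part. By (\ref{inj}) and (\ref{LS}), regularity implies $|\psi_I[\alpha]|\le W^{-C}|\alpha|$ on $I$ and the adjacent cells.

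We claim that a regular window contains two neighbouring cells on which every solution $\chi$ of (\ref{wave}) in $O$ obeys
\begin{equation}
|\chi-\psi_O[\beta]|\le e^{-cw}\max|\chi|,\qquad\text{where }[\psi_O[\alpha],\chi]=\alpha^TJ\beta\ \text{ for all }\alpha. \label{win}
\end{equation}
The maximum runs over $O$ and the adjacent cells.

To see this, centre the nonresonant part $O'$ at $n=0$, and cut $\chi$ off beyond the cells adjacent to $O'$. Then $u=-H\chi/W$ equals $V\chi$ on $O'$, plus a part $u'$ of size at most $C\max|\chi|/W$ near the ends. Equation (\ref{LS}) holds for $\chi$ and $u$. We write it as $\chi=\Phi\beta'-W\hat gu+Ff$, with
\[
\hat g(n,m)=g_0(n-m)-\tfrac12[\sgn(n-m)+\sgn m]\,\Phi_nJ\Phi_m^T .
\]
The last term vanishes unless $m$ lies between $0$ and $n$.

Suppose first that $\beta'=0$, which is two linear conditions on $\chi$. In the norm $\|u\|_\lambda=\max_ne^{-\lambda|n|}|u_n|$ we have $\|\hat gu\|_\lambda\le Cw^2\|u\|_\lambda$ on $O'$. The constraint $F^Tu=0$ reads $K_{O'}f=WF_{O'}^TV\hat gu-F^Tu'$. Therefore, on $O'$,
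\[
\|\chi\|_\lambda\le CW^{1/2}w^2\|\chi\|_\lambda+CW^{-1/2}\|u'\|_\lambda .
\]
The first term can be absorbed, so $|\chi|\le e^{-cw}\max|\chi|$ on the cells $0$ and $1$.

It follows that the restriction of arbitrary solutions to these two cells is a map of rank at most two, up to an error $e^{-cw}$. The two basic solutions $\psi_O$ have size at most $W^{-C}$ and Wronskian one. So they span its range, and the coefficients are given by Wronskians. This proves (\ref{win}).

If no other band reaches zero energy, then $\Phi$ is absent and all solutions are exponentially small on these cells. An entry of $G_N(1,N)$ is, up to sign, the Wronskian of two columns of $G_N$. Taking $N=w+2$ gives $a(N)\ge cw-C\Lambda$, and (\ref{fs}) gives $1/\xi\ge c$. This is the last statement of the theorem.

\subsection{A single block}

We split $R_I=R^0+R^1$. In cases (a)--(c) we put $R^0=0$. In case (d), $R^0$ is the matrix $W\Phi^TV\Phi$ with its $11$ entry removed. It has mean zero and is additive over cells. By (\ref{Sig}) and the darkness of $\varphi^2$,
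\begin{equation}
\|R^0\|\le C|I|\theta^{1/2},\qquad\|R^1\|\le|I|^C\theta\,\|\Sigma_I^W\| . \label{split}
\end{equation}
In cases (b) and (d), the entries of $R^1$ other than $R^1_{11}$ carry an extra factor $W^{1/3}$ or smaller. The powers of $W$ in $\Phi$ cancel in the determinant, so $|\det R_I|\le|I|^CW^2s_1s_2$. Summing (\ref{Weg}) and (\ref{Min}) over dyadic ranges of $s_1$ and $s_2$ gives
\begin{equation}
\av{\min(1,|\det R_I|)}\le|I|^CW^2,\qquad\Prob(I\text{ irregular})\le|I|^C\theta W^{1/8}. \label{irr}
\end{equation}
From now on we replace $M_I$ by the identity if $I$ is irregular. Then $\|M_I\|\le C(1+\|R_I\|)$ and $\ln\|M_I\|\le C\Lambda$ always hold.

\paragraph{Averaging.}
A \emph{block} is an interval of $\ell$ cells, and $R$, $M$ denote its matrices. In the four cases we set
\[
S=\frac\sigma v\,\mathbf 1,\qquad\diag(\sigma,0),\qquad\frac\sigma v,\qquad\diag\Big(\frac{\sigma_{11}}v,0\Big).
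\]
We put $D=D_0/v^2$ in case (d), and $D=0$ otherwise. Let $Z$ be holomorphic on the symmetric matrices with $\im R>0$, and $C^3$ up to the boundary near $R=0$, with $Z(0)=0$. Assume that $|Z(R)|\le C\ln(\|R\|+1/W)$ for $\im R\ge W^2$. Then
\begin{equation}
\av{Z(R+iW^2)}=\theta\ell\,\Big[Z'(0)S+\frac D2\,\frac{\partial^2Z}{\partial R_{22}^2}(0)\Big]+O(\theta). \label{avg}
\end{equation}

Indeed, the left side is the mean of $Y=Z(R+iW^2)-Z'(0)R^0$. For small $R^1$ we have $|Y|\le C(W^2+\|R^1\|+\|R^0\|^2)$, and otherwise $Y$ obeys the logarithmic bound. By (\ref{Weg}) and (\ref{split}), the conditional means in (\ref{shift}) are at most $\ell^C\theta$. The same bounds give uniform integrability as $y\downarrow0$. We may therefore move from $y=0$ to $y=W^{1/8}$ at a cost of $\ell^C\theta W^{1/8}$.

At that point no resonances are left: $\|R^1\|\le\ell^C\theta W^{-1/8}$ for every realization. Taylor's formula gives
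\[
Y=Z'(0)R^1+\tfrac12Z''(0)[R^0,R^0]+O(\ell^C\theta W^{1/8}).
\]
Equations (\ref{Sig}), (\ref{ylim}) and (\ref{ext}) give $\av{R^1}=\theta\ell S+O(\theta)$. Moreover $\av{(R^0_{22})^2}=\theta\ell D+O(\theta)$, and the other second moments of $R^0$ are $O(\theta)$. This proves (\ref{avg}).

As a first application take $Z=\operatorname{tr}R(t-iR)^{-1}$ with $t\ge1$. For real $R$ its imaginary part is $\operatorname{tr}R^2(t^2+R^2)^{-1}$, so
\begin{equation}
\av{\min(1,\|R\|^2/t^2)}\le C\theta\,(1+\ell/t). \label{tail}
\end{equation}

\paragraph{The growth rate.}
Moving the origin by one block multiplies the amplitudes by the matrix $T$ defined by $\Phi_{n+\ell}=\Phi_nT$. It is a rotation in case (a), and the identity in (c) and (d). In case (b), $T=1+\theta\ell JS_0$ with $S_0=\diag(0,-1/\mu)$. Put $\tilde S=S+S_0$ in case (b), and $\tilde S=S$ otherwise. We look for a function $\Psi(\alpha)=\ln\alpha_2+h(m)$, where $m=\alpha_1/\alpha_2$, and a constant $\Omega$ such that
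\begin{equation}
(J\tilde S\alpha)\cdot\nabla\Psi+\tfrac D2\,\alpha_2^2\,\partial_1^2\Psi=\Omega . \label{corr}
\end{equation}
We require $h(m)-\ln(m+i)$ to be holomorphic for $\im m>0$ and smooth up to the boundary, including $m=\infty$. Then $\re\Psi(\alpha)=\ln|\alpha|+O(1)$ for real $\alpha$.

In cases (a)--(c) the quadratic form $\tilde S$ vanishes on no nonzero real vector. This follows from the positivity of $\im\sigma$, together with $\sigma_{22}=-x$ when $\varphi^2$ is dark. Deforming $\tilde S$ linearly into $i\mathbf 1$ then shows that $\tilde S_{11}m^2-2\tilde S_{12}m+\tilde S_{22}$ has a root $m_0$ with $\im m_0>0$. The function $\Psi=\ln(\alpha_1+m_0\alpha_2)$ solves (\ref{corr}) with $\Omega=\tilde S_{12}-m_0\tilde S_{11}$. Writing $e=(m_0,-1)^T$, we have
\begin{equation}
\Omega^2=-\det\tilde S,\qquad\re\Omega=\frac{e^\dagger(\im\tilde S)\,e}{2\im m_0}>0 . \label{Om1}
\end{equation}
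In case (a), $m_0=i$, so $\re\Psi$ is invariant under $T$.

In case (d), Eq.~(\ref{corr}) reads $\frac D2h''+S_{11}(m^2h'-m)=\Omega$. As in the band edge problem \cite{Halperin,DG}, it is solved by a transform of the Airy function:
\[
h'(m)=-i\int_0^\infty e^{imt}\,\frac{\mathrm{Ai}(bt)}{\mathrm{Ai}(0)}\,dt,\qquad b=\Big(\frac{D}{-2iS_{11}}\Big)^{1/3}.
\]
The integral converges because $|\arg b|<\pi/6$. Two integrations by parts verify the equation, with
\begin{equation}
\Omega=c_0\,(D/2)^{1/3}(-iS_{11})^{2/3},\qquad\re\Omega>0 . \label{Om2}
\end{equation}
Further integrations by parts give a termwise differentiable expansion $h'=1/m+O(m^{-2})$ to all orders in the closed upper half plane. This is the required smoothness.

In all four cases, $\theta\re\Omega$ is the expression in (\ref{main}).

\paragraph{One step.}
For a real unit vector $\alpha$ take $Z(R)=\Psi(N(R)\alpha)-\Psi(\alpha)$. To check the hypotheses of (\ref{avg}), rotate $\alpha$ to $(1,0)^T$. Then
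\[
z_\pm=(N\alpha)_1\pm i(N\alpha)_2=-\frac14\det\begin{pmatrix}R_{11}&R_{12}+2\\R_{12}+2&R_{22}\pm4i\end{pmatrix}.
\]
For $\im R>0$ we have $z_-/z_+=(s-4i)/(s+4i)$, where $s$ is a Schur complement with $\im s>0$. So $|z_-|<|z_+|$, which means that the ratio $m$ of $N\alpha$ lies in the upper half plane. For $\im R\ge W^2$, both eigenvalues of the matrix in $z_+$ have imaginary part at least $W^2$. This gives the logarithmic bound. By (\ref{corr}), the bracket in (\ref{avg}) is $\Omega$, apart from the term with $S_0$.

On a regular block, (\ref{M}) gives
\[
\re[\Psi(M\alpha)-\Psi(\alpha)]=\re Z(R)-\ln|1+\tfrac14\det R| .
\]
There $|N\alpha|\ge c/(1+\|R\|)$, so the shift $iW^2$ changes $Z$ by at most $CW^{7/4}$. By (\ref{irr}), the determinant term and the irregular blocks contribute $O(\theta)$ to the mean. In case (b) the factor $T$ supplies the term with $S_0$, with a mean error $\ell^C\theta^2$. Thus, uniformly in $\alpha$,
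\begin{equation}
\av{\re[\Psi(TM\alpha)-\Psi(\alpha)]}=\theta\ell\,\re\Omega+O(\theta). \label{step}
\end{equation}

\subsection{A chain of blocks}\label{s:chain}

We divide the cells $1,\dots,L$ into blocks $I_1,\dots,I_n$ with transfer matrices $M_j$. Let $O$ be the last window of $I_{j-1}$ and $O'$ the first window of $I_j$. We call $O\cup O'$ a \emph{joint}, place the origin between the two windows, and define
\[
E_j=M_{O'}^{-1}M_{O\cup O'}M_O^{-1},\quad E_1=1,\qquad\mathcal M_j=(TM_jE_j)\cdots(TM_1E_1).
\]

\paragraph{Growth of the product.}
The terms linear in $R^0$ cancel in $E_j$, by additivity. So (\ref{Weg}), (\ref{split}) and (\ref{irr}) give $\av{\min(1,\|E_j-1\|)}\le w^C\theta$.

Let $\alpha_j=\mathcal M_j\alpha$. The increment of $\re\Psi$ in step $j$ is $\zeta_j=\re[\Psi(TM_j\alpha_{j-1})-\Psi(\alpha_{j-1})]$, up to an error at most
\[
\zeta'_j=C\Lambda\min\big(1,\|M_j\|^2\|E_j-1\|\big).
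\]
Equation (\ref{tail}) with $t=w$ gives $\av{\zeta_j'}\le C\Lambda\theta(\ell/w+w^C)$. We fix $p$ so large that the first term dominates. Since $M_j$ is independent of $\alpha_{j-1}$, Eq.~(\ref{step}) applies to $\zeta_j$. We sum over $j$ and average over the unit circle of $\alpha$, which turns $\ln|\mathcal M_n\alpha|$ into $\ln\|\mathcal M_n\|+O(1)$. The result is
\begin{equation}
\av{\ln\|\mathcal M_n\|}=\theta L\,\re\Omega+O(1). \label{prod}
\end{equation}

We also need a tail bound. We have $|\zeta_j|\le C\Lambda\min(1,\|R_{I_j}\|)+C\theta\ell$. By (\ref{tail}) and (\ref{step}), the conditional mean of $e^{\zeta_j/\Lambda}$ is at most $1+C\theta\ell$. The same bound holds for $\langle e^{\zeta'_j/\Lambda}\rangle$, and the $\zeta_j'$ with even $j$ are independent, as are those with odd $j$. Since $\theta L=w^{1/4}$, Markov's inequality gives
\begin{equation}
\max_j\|\mathcal M_j\|\le e^{\sqrt w} \label{max}
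\end{equation}
outside an event whose probability is smaller than any power of $W$.

\paragraph{Matching.}
Call a realization good if all blocks, joints and their windows are regular, if (\ref{max}) holds, and if $\|G_L\|\le W^{-12}$. We claim that then
\begin{equation}
\big|\ln\|G_L(1,L)\|+\ln\|\mathcal M_n\|\big|\le C\Lambda . \label{match}
\end{equation}

Blocks and joints alternate, and two consecutive ones $A,B$ overlap in a window $O$. The solutions $\psi_B$ and $\psi_O$ obey the same equation from $-\infty$ to the end of $O$. Evaluating their Wronskian at $-\infty$ shows that $\chi=\psi_B[\alpha]$ has $\beta=\alpha$ in (\ref{win}). In the same way, evaluation at $+\infty$ shows that $\chi=\psi_A[\alpha]$ has $\beta=M_O^{-1}M_A\alpha$. So $\psi_A[\alpha]$ and $\psi_B[M_O^{-1}M_A\alpha]$ agree on two neighbouring cells up to $e^{-cw}|\alpha|$.

We join the local solutions at these cells. By (\ref{max}), the result solves (\ref{wave}) on $1,\dots,L$ up to a residual $e^{-cw}|\alpha|$, which we remove by applying $G_L$. Put $\omega=1/\|\mathcal M_n\|\geq e^{-\sqrt w}$. Take for $\alpha$ the contracted singular vector of $\mathcal M_n$, and then $\omega$ times the expanded one. This yields exact solutions $\chi_1,\chi_2$ with
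\[
\omega/2\le|[\chi_1,\chi_2]|\le2\omega .
\]
Both are at most $W^{-C}$ at both ends of the sample, and at most $W^{-C}e^{\sqrt w}$ inside. Moreover $\chi_1$ is at most $W^{-C}\omega$ at the right end, and so is $\chi_2$ at the left end.

Every solution obeys $\psi_1=-G_L(1,1)H_1^T\psi_0-G_L(1,L)H_1\psi_{L+1}$. When we insert this in the Wronskian of $\chi_1$ and $\chi_2$ on the cells $0,1$, the terms with $G_L(1,1)$ cancel by symmetry. Hence $\omega\le W^{-C}\|G_L(1,L)\|$.

Conversely, let $\gamma_-$ and $\gamma_+$ be columns of $G_L$ with sources in the cells $1$ and $L$. Their Wronskian is an entry of $-G_L(1,L)$. By (\ref{win}), the four solutions lie in one plane on two cells of an interior window, up to $e^{-cw}$. Therefore
\[
[\gamma_-,\gamma_+][\chi_1,\chi_2]=[\gamma_-,\chi_1][\gamma_+,\chi_2]-[\gamma_-,\chi_2][\gamma_+,\chi_1]+O(e^{-cw}).
\]
We evaluate each Wronskian on the right at the end where its $\chi$ is small, and find that it is at most $W^{-C}\omega$. So $\|G_L(1,L)\|\le W^{-C}\omega$, which proves (\ref{match}).

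\paragraph{Exceptional realizations.}
Let $\mathcal X=\ln\|G_L(1,L)\|$. Cofactors and determinants are affine in each $V_j$. By (\ref{aff}), resampling $m$ sites changes $\mathcal X$ by a variable with an exponential tail on the scale $Cm$.

Consider the event that a given block, joint or window is irregular. Its probability is at most $q=\ell^C\theta W^{1/8}$. Resampling that interval makes $\mathcal X$ independent of the event. So the event contributes at most $q\av{|\mathcal X|}+C\ell q\ln(1/q)$ to $\av{|\mathcal X|}$. There are at most $4L/\ell$ such events, and together they contribute at most $W^{1/16}(1+\av{|\mathcal X|})$.

The two other conditions fail with probability at most $W^9$, by (\ref{max}) and spectral averaging. They contribute $o(1)$, because $\av{\mathcal X^2}\le CL^2\Lambda^2$. By (\ref{max}) and the bound $\ln\|\mathcal M_n\|\le CL\Lambda$, the realizations that are not good also contribute $o(1)$ to (\ref{prod}).

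Finally $\av{|\mathcal X|}\le a(L)+C\Lambda$. Equations (\ref{prod}) and (\ref{match}) therefore give $a(L)=\theta L\re\Omega+O(\Lambda)$. With (\ref{fs}) we arrive at
\[
\frac1\xi=\theta\,\big[\re\Omega+O(\Lambda w^{-1/4})\big].
\]
Together with (\ref{Om1}) and (\ref{Om2}), this is (\ref{main}), and the theorem is proved.

\section{Conclusions}

We have proved the weak disorder laws for the localization length in flat band networks of any class $U$ with one open channel. The exponent depends only on how the dispersive bands meet the flat band, and on whether a Dirac point carries a dark wave at zero detuning. The overlap of the CLS enters the prefactor through a single self-energy. Its imaginary part is positive whenever the wave shares a site with a CLS.

The theorem does not cover several open channels, complex hoppings, discrete or unbounded disorder, or networks in which all propagating waves are dark. The exponent $c$ in the error term is small and has not been optimized. We have not treated the nonlinear scatterers of \cite{RDF}.

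\end{document}
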